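# Approximating optimal highways with slime mould

Claude

*Autonomous unpublished manuscript*

**Abstract.** The plasmodium of *Physarum polycephalum* joins sources of food by tubes, and in the laboratory the tubes often resemble highways. How good a highway system can be built along them? We answer this question for the multi-commodity flow model of the plasmodium, when a road carrying traffic $\lambda$ costs $\lambda^\alpha$ per unit length, $0<\alpha<1$. On every map with $N$ cities, and for all traffic, the limit network contains a highway system whose cost is within a factor $O((\log N)^{1-\alpha})$ of the optimum. Planar maps show that this order is exact for every $\alpha$. For the established two-norm model the worst-case factor is $\Theta(\sqrt{\log N})$, even for cities in the Euclidean plane with all straight roads available.

## 1. Introduction

The plasmodium of *Physarum polycephalum* is a giant cell that moves protoplasm through a network of tubes. Busy tubes widen and idle tubes disappear. Tero, Kobayashi and Nakagaki [1] expressed this feedback as a differential equation, and Bonifaci, Mehlhorn and Varma [2] proved that it finds shortest paths.

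With many sources of food the tubes look like a transport system. They have been compared with British motorways [3] and Tokyo railways [4]. Adamatzky, Martínez, Chapa-Vergara, Asomoza-Palacio and Stephens [5] grew the plasmodium on nineteen Mexican urban areas. They found that its most frequent links are highways, with three exceptions. The comparison was later extended to fourteen regions [6]. Each such result concerns one map, and says nothing about the cost of following the tubes on another.

The closest theoretical work is by Bonifaci et al. [7], who introduced a two-norm dynamics for many origin–destination pairs; see also Lonardi et al. [8]. It is shown in [7] that, under a non-degeneracy assumption, this dynamics minimises tube volume plus dissipation. That objective lets a pair lower its cost by spreading over many tubes. In the classical model of highways with economies of scale, due to Gilbert [9], each pair takes one route and pays jointly with the other users of each road. Convex relaxations of Gilbert's problem are studied in [10, 11], and are not always exact.

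We determine, up to an absolute constant, the worst-case loss from building highways only along the tubes. It is $(\log N)^{1-\alpha}$ (Findings 4–6). We know of no earlier guarantee of this kind for a *Physarum* model. For comparison, the general method for concave road costs, tree embedding, gives a logarithmic factor [12, 13], and recent guarantees for non-uniform costs are no smaller [14]. All results below are proofs about the model; we report no experiments.

Section 2 defines the model, and Section 3 identifies its limit. Section 4 extracts highways from the limit. Section 5 gives maps on which the extraction cannot be improved. Section 6 discusses the scope of the results.

## 2. Methods

A *map* is a connected graph $G=(V,E)$ with lengths $\ell_e>0$, together with pairs $(s_i,t_i)$ of distinct vertices and their traffic $w_i>0$, $1\le i\le k$. The endpoints of the pairs form the set $\mathbf U$ of *cities*, and $N=|\mathbf U|$. The lengths are arbitrary, so they may encode terrain. Fix $\alpha\in(0,1)$ and put $p=1/\alpha$, $q=1/(1-\alpha)$.

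A *highway plan* assigns one path to each pair. If $\lambda_e$ is the total traffic on edge $e$, the plan costs $\sum_e\ell_e\lambda_e^\alpha$. We write $\mathrm{OPT}(G')$ for the least cost of a plan inside a subgraph $G'$.

A state of the plasmodium is a vector $x\ge0$ of tube thicknesses. Define
$$\mathrm{Vol}(x)=\sum_e\ell_ex_e,\qquad R_x(s,t)=\min_f\sum_e\frac{\ell_e|f_e|^p}{x_e^{p-1}},\qquad D(x)=\sum_iw_iR_x(s_i,t_i).$$
The minimum is over unit flows from $s$ to $t$, with $0/0=0$ and $a/0=\infty$ for $a>0$. For $p=2$, $R_x$ is the effective resistance. We call $D$ the *dissipation*.

We record a family of unit flows $f^1,\dots,f^k$, one per pair, by the vectors $Q_e=(w_i^\alpha f^i_e)_{i\le k}$. The plasmodium starts from any $x(0)>0$ and evolves by
$$\dot x_e=x_e(g_e-1),\qquad g_e=(\|Q_e\|_p/x_e)^{p-1},\tag{1}$$
where $Q$ is the family attaining $D(x)$. For $\alpha=1/2$ this is $\dot x_e=\|Q_e\|_2-x_e$, the dynamics of [7]. For other $\alpha$ it is our extension to a power-law fluid.

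For $\Phi:V\to\mathbb R^k$, let $\Delta\Phi_e$ be the drop of $\Phi$ along the oriented edge $e$. Flow conservation gives, for every family,
$$\sum_e\langle Q_e,\Delta\Phi_e\rangle=\sum_iw_i^\alpha\bigl(\Phi_i(s_i)-\Phi_i(t_i)\bigr).\tag{2}$$

Finally, let $F$ be the minimum of $\sum_e\ell_e\|Q_e\|_p$ over all families. A highway plan is a family with $\|Q_e\|_p=\lambda_e^\alpha$, so $F\le\mathrm{OPT}(G)$.

## 3. Transport links via adaptation

We need convergence on every map, including degenerate ones. The proof adapts the relative-entropy argument of [15, 7].

**Finding 1.** *Every solution of (1) converges to a state $x^*$ with $\mathrm{Vol}(x^*)=D(x^*)=F$. The family $Q^*$ attaining $D(x^*)$ also attains $F$, and $x^*_e=\|Q^*_e\|_p$.*

*Proof.* Put $L=\mathrm{Vol}/q+D/p$. Young's inequality gives
$$\|Q_e\|_p\le \frac{x_e}{q}+\frac{\|Q_e\|_p^p}{p\,x_e^{p-1}},$$
with equality exactly when $x_e=\|Q_e\|_p$. Hence $\min L=F$, and every minimiser of $L$ has the stated properties.

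For $x>0$ the minimising flows are unique, continuous in $x$ and acyclic, so $|f^i_e|\le1$. Thus solutions exist, remain positive and bounded, and are defined for all time.

The Lagrange conditions for these flows give pressures $\Phi$ with $\|\Delta\Phi_e\|_q=\ell_eg_e$ and $\sum_e\langle Q_e,\Delta\Phi_e\rangle=D(x)$. Let $x^\circ$ be any minimiser of $L$. Apply (2) to its family and use Hölder's inequality to get
$$D(x)\le\sum_e\ell_ex^\circ_eg_e.$$
Since $g_e\le g_e^q/q+1/p$, we also have $\sum_e\ell_ex_eg_e\le D(x)/q+\mathrm{Vol}(x)/p$. Consequently the non-negative function
$$H(x)=\sum_e\ell_e\bigl(x_e-x_e^\circ-x_e^\circ\ln(x_e/x_e^\circ)\bigr),$$
in which a term with $x_e^\circ=0$ means $\ell_ex_e$, satisfies
$$\dot H=\sum_e\ell_e(x_e-x_e^\circ)(g_e-1)\le F-L(x)\le0.$$

So $L\to F$ along some sequence of times tending to infinity. Pass to a subsequence on which $x$ and $Q$ converge. By lower semicontinuity of $|f|^p/x^{p-1}$, the limit $x^*$ minimises $L$. Now take $x^\circ=x^*$. Then $H$ is non-increasing and tends to zero along the subsequence, so $x(t)\to x^*$. ∎

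The *Physarum graph* $\mathbf P$ consists of the edges with $x^*_e>0$. The *threshold graph* $\mathbf P(\theta)$ consists of those with $x_e^*\ge\theta$. The next statement identifies edges that the plasmodium abandons.

**Finding 2.** *Suppose that $\|\Delta\Phi_e\|_q\le\ell_e$ on all edges, and that some family satisfies $\langle Q_e,\Delta\Phi_e\rangle=\ell_e\|Q_e\|_p$ on all edges. Then $\mathbf P$ contains no edge with $\|\Delta\Phi_e\|_q<\ell_e$.*

*Proof.* By Finding 1, (2) and Hölder's inequality,
$$\sum_e\ell_ex_e^*\le\sum_e\ell_e\|Q_e\|_p=\sum_e\langle Q^*_e,\Delta\Phi_e\rangle\le\sum_ex^*_e\|\Delta\Phi_e\|_q.\qquad∎$$

## 4. Physarum, hubs and highways

The plasmodium lowers resistance by using parallel tubes. We show that, with logarithmically more material, single paths do as well for all pairs of cities at once.

**Finding 3.** *For every state $x$ there is a state $y$, vanishing wherever $x$ vanishes, such that*
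$$\mathrm{Vol}(y)\le2^{12q}(4+\log_{16}N)\,\mathrm{Vol}(x)$$
*and any two cities $s,t$ with $R_x(s,t)<\infty$ are joined by a path of series resistance*
$$\sum_{e\text{ on the path}}\ell_e/y_e^{p-1}\le2^{15p}R_x(s,t).$$

At each scale we put hubs where there is most protoplasm. A route climbs from hub to hub until it can cross to its destination. Where hubs are too crowded to be joined directly, they hold so much protoplasm that climbing further is cheap. The choice of hubs borrows from rounding for facility location [16], the hierarchy from single-sink network design [17], and the resistance estimate from the cutset method of Nash-Williams [18].

*Proof.* Treat separately each component of the support of $x$ that contains at least two cities. Regard it as a union $X$ of intervals, with path metric $d$ and open balls $B(u,r)$. Let $\mu$ be the measure with density $x_e$ on edge $e$.

*Scales.* Choose $r_0>0$ so that cities are at least $2r_0$ apart, and put $r_j=16^jr_0$ for $j\ge0$. Let $\delta(z)$ be the distance from $z$ to the nearest city. Define $d\nu_j=\omega_j\,d\mu$, where
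$$\omega_j(z)=\min\{1,\,16N\delta(z)/r_j\}\ \text{ if }\delta(z)<r_j,\qquad \omega_j(z)=0\ \text{ otherwise}.$$
At most $2+\log_{16}N$ scales satisfy $\delta(z)<r_j\le16N\delta(z)$. The larger scales contribute at most $16/15$ to $\sum_j\omega_j(z)$. Therefore
$$\sum_j\nu_j(X)\le(4+\log_{16}N)\,\mu(X),\qquad \nu_{j+1}\ge\nu_j/16.\tag{3}$$

*Hubs.* For a city $u$ put
$$M_j(u)=\nu_j(B(u,r_j))>0,\qquad \rho_j(u)=r_j^p/M_j(u)^{p-1}.$$
Scan the cities in decreasing order of $M_j$. Accept a city as a *hub of level $j$* if it is at least $2r_j$ from all hubs already accepted at that level. The balls $B(c,r_j)$ around these hubs are disjoint. Every city $u$ has a hub $\pi_j(u)$ at distance less than $2r_j$ with $M_j(\pi_j(u))\ge M_j(u)$.

*Roads.* A *rival* of a level-$j$ hub $c$ is another level-$j$ hub $c'$ with $d(c,c')\le7r_j$ and $M_j(c')\ge M_j(c)$. Put $K=16(2\cdot16^p)^{1/(p-1)}$. From each level-$j$ hub $c$ lay shortest paths of thickness $M_j(c)/r_j$:

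- to $\pi_{j+1}(c)$;
- to each of its rivals, provided it has at most $K$ rivals.

Let $y$ be the sum of these thicknesses. Such a road of length at most $ar_j$ has volume at most $aM_j(c)$ and series resistance at most $a\rho_j(c)$. Roads of the first kind have $a=32$, and those of the second have $a=7$.

By disjointness of the balls, level $j$ uses volume at most $(32+7K)\nu_j(X)\le9K\nu_j(X)$. Since $K^{1/q}\le256$, we have $9K\le2^{12q}$. Now (3) gives the volume bound.

*Climbing.* Every city $u$ is a hub of level $0$. Put $u_0=u$ and $u_j=\pi_j(u_{j-1})$. Then $d(u,u_j)<3r_j$. For $j\ge1$ we have $M_j(u_j)\ge M_j(u_{j-1})$ and $B(u_{j-1},r_j)\supseteq B(u,r_j/2)$. Together with (3), this gives, for all $j\ge0$,
$$M_j(u_j)\ge\nu_j(B(u,r_j/2)),\qquad \rho_{j+1}(u_{j+1})\le16^{2p-1}\rho_j(u_j).\tag{4}$$

*Small scales.* Fix cities $s\ne t$, write $R=R_x(s,t)$, and let $f$ attain $R$. Let $j^*\ge1$ be the first level with $r_{j^*}\ge d(s,t)$.

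For $j<j^*$, let $I_j$ be the set of radii $r\in[r_j/4,r_j/2)$ such that $|r-d(s,v)|\ge r_j/(16N)$ for every city $v$. The set $I_j$ has measure at least $r_j/8$. Put $Z_j=\{z:d(s,z)\in I_j\}$. On $Z_j$ we have $r_j/(16N)\le\delta<r_j$, so $\omega_j=1$. By (4), $\mu(Z_j)\le M_j(s_j)$.

Every sphere about $s$ with radius in $I_j$ separates $s$ from $t$, so at least one unit of flow crosses it. Integrating over the radii gives $\int_{Z_j}|f|\,dz\ge r_j/8$, where $dz$ is length. Hölder's inequality then gives
$$\int_{Z_j}\frac{|f|^p}{x^{p-1}}\,dz\ge\frac{(r_j/8)^p}{\mu(Z_j)^{p-1}}\ge8^{-p}\rho_j(s_j).$$
The sets $Z_j$ are disjoint, and the same argument applies at $t$. Hence
$$\sum_{j<j^*}\rho_j(s_j)\le8^pR,\qquad\sum_{j<j^*}\rho_j(t_j)\le8^pR.\tag{5}$$

*Large scales.* Put $\bar\rho_j=\max\{\rho_j(s_j),\rho_j(t_j)\}$. By (4) and (5), $\bar\rho_{j^*}\le16^{2p-1}8^pR$. For $j\ge j^*$ we have $d(s_j,t_j)\le7r_j$.

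Starting at level $j^*$, proceed as follows. If $s_j=t_j$, stop. Otherwise let $c$ be the one with smaller $M_j$, so that the other is its rival. If $c$ has at most $K$ rivals, take the road between them and stop. If it has more, both ends climb one level.

In the last case the balls of the rivals are disjoint, each has $\nu_j$-measure at least $M_j(c)$, and all lie within $15r_j$ of both $s_j$ and $t_j$. By (3), both $M_{j+1}(s_{j+1})$ and $M_{j+1}(t_{j+1})$ are at least $KM_j(c)/16$. Thus
$$\bar\rho_{j+1}\le16^p(16/K)^{p-1}\bar\rho_j=\bar\rho_j/2.$$
The process stops, because high levels have only one hub. It produces a walk from $s$ to $t$ of series resistance at most
$$64\cdot8^pR+128\,\bar\rho_{j^*}\le9\cdot2048^pR\le2^{15p}R.$$
Erasing loops gives the required path. ∎

**Finding 4.** *On every map, for every $\alpha$, every initial state and every $0<\theta\le\min_iw_i^\alpha/(2|E|)$,*
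$$\mathrm{Vol}(x^*)\le\mathrm{OPT}(G)\le\mathrm{OPT}(\mathbf P)\le\mathrm{OPT}(\mathbf P(\theta))\le2^{28}(4+\log_{16}N)^{1-\alpha}\,\mathrm{Vol}(x^*).$$

*Proof.* Only the last inequality remains to be shown. Obtain $x$ from $x^*$ by deleting the tubes thinner than $\theta$. By Finding 1, each optimal unit flow carries less than $1/(2|E|)$ on each deleted tube. Decompose this acyclic flow into paths, discard those meeting a deleted tube, and rescale by a factor at most 2. This shows that $D(x)\le2^pF$. Also $\mathrm{Vol}(x)\le F$.

Apply Finding 3 to $x$ and send each pair along its path. Hölder's inequality gives
$$\sum_e\ell_e\lambda_e^\alpha\le\mathrm{Vol}(y)^{1-\alpha}\Bigl(\sum_e\frac{\ell_e\lambda_e}{y_e^{p-1}}\Bigr)^{\alpha}\le\mathrm{Vol}(y)^{1-\alpha}\bigl(2^{15p}D(x)\bigr)^\alpha.$$
Substituting the bounds on $\mathrm{Vol}(y)$ and $D(x)$ proves the claim. ∎

So the tubes contain a good highway plan, and their volume estimates the cost of the best one.

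When $\alpha=1/2$ and $G$ is the complete Euclidean graph on cities in the plane, the guarantee also holds against plans with arbitrary extra junctions. Indeed, by the duality theorem of [7], $F$ is the maximum of the right side of (2) over 1-Lipschitz maps $\Phi$ from the cities to Euclidean $\mathbb R^k$. By Kirszbraun's theorem [19], such a map has a 1-Lipschitz extension to the plane. Then (2) and the Cauchy–Schwarz inequality show that every plan with extra junctions costs at least $F$.

## 5. Maps that mislead Physarum

Both examples below contain roads that are useful as highways but are abandoned by the plasmodium.

We use one counting rule. Suppose pair $i$ marks edges of total length at least $L_i$ on its path. Suppose also that the pairs marking any one edge have distinct values $w_i^\alpha$, taken from a geometric progression of ratio 2. These values sum to at most twice the largest, and hence to at most $2\lambda_e^\alpha$. Therefore
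$$\text{cost of the plan}\ \ge\ \tfrac12\sum_iL_iw_i^\alpha.\tag{6}$$

The first example uses the diamond graph, which Newman and Rabinovich [20] used to bound the distortion of Euclidean embeddings.

**Finding 5.** *For every $\alpha$ there are planar maps with arbitrarily large $N$ on which*
$$\mathrm{OPT}(\mathbf P)\ge\tfrac14(\log_4N)^{1-\alpha}\,\mathrm{OPT}(G).$$

*Proof.* A block of order 0 is a unit edge, whose ends are its poles. A block $B$ of order $j$ is a cycle of four blocks of order $j-1$, joined at their poles. Two opposite corners are the poles of $B$; call the other two $a_B,b_B$. The poles are at distance $2^j$.

Take a block of order $J$. It has $4^J$ edges and $4^{J-j}$ blocks of order $j$. For each block $B$ of order $j\ge1$, make $(a_B,b_B)$ a pair with $w_B^\alpha=2^j$. Join this pair by a *shortcut* of length $2^{j+1}J^{\alpha-1}$, drawn across the central face of $B$. The map is planar, and $N<4^J$.

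Send the unit flow of $B$ evenly through its four sub-blocks, using no shortcut. Each edge of $B$ carries $2^{-j}$. So on each unit edge, $Q_e$ has exactly $J$ non-zero coordinates, all equal to $\pm1$.

Inside $B$, let $\Phi_B$ be $J^{\alpha-1}$ times the distance along unit edges to the nearer pole, with a plus sign on the side of $a_B$ and a minus sign on the side of $b_B$. Outside $B$ let it be zero. On every unit edge,
$$\|\Delta\Phi_e\|_q=1,\qquad\langle Q_e,\Delta\Phi_e\rangle=J^\alpha=\|Q_e\|_p.$$

Consider the shortcut of $B$. The coordinate of a block strictly containing $B$ takes equal values at $a_B$ and $b_B$, by symmetry. Every remaining coordinate except $\Phi_B$ vanishes at both. Thus $\|\Phi(a_B)-\Phi(b_B)\|_q=2^jJ^{\alpha-1}$, which is half the length of the shortcut. By Finding 2, $\mathbf P$ contains no shortcut.

Without shortcuts, a path from $a_B$ to $b_B$ uses at least $2^j$ edges of $B$. Mark them. Then (6) gives
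$$\mathrm{OPT}(\mathbf P)\ge\tfrac12\sum_{j=1}^J4^{J-j}4^j=\tfrac12J4^J.$$
The plan that uses only shortcuts costs $2J^\alpha4^J$. The ratio is at least $J^{1-\alpha}/4$. ∎

Deleting the shortcuts leaves $F=J^\alpha4^J$ unchanged. So the volume estimate in Finding 4 is also sharp.

The lengths in this example are not Euclidean. We now show that the two-norm model suffers the same loss on flat ground. The construction is a planar drawing of a graph of Laakso type [21].

**Finding 6.** *Let $\alpha=1/2$. There are an absolute constant $c>0$ and arbitrarily large sets of cities in the plane, with traffic, such that on their complete Euclidean graph*
$$\mathrm{OPT}(\mathbf P)\ge c\sqrt{\log N}\;\mathrm{OPT}(G).$$

*Proof.* Let $J$ be large, and put $\varepsilon=J^{-1/2}$ and $\eta=\varepsilon^2$. We write $|uv|$ for Euclidean distance.

*The drawing.* A block $B$ is built on a segment, its *axis*, of length $|B|$. The ends of the axis are its poles. A block of order 0 is the axis itself.

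For order $j\ge1$, take coordinates $(\xi,\zeta)$ in which the axis is $[0,1]\times\{0\}$, and put $\zeta_0=\sqrt3\eta+\varepsilon(0.1-\eta)$. Draw the polygonal line through
$$(0,0),\ (0.4,0),\ (0.4+\eta,\sqrt3\eta),\ (0.5,\zeta_0),\ (0.6-\eta,\sqrt3\eta),\ (0.6,0),\ (1,0),$$
and add its mirror image in the axis. This pattern has two *stems* on the axis, four short *connectors* at $60^\circ$ to it, and four *arms* of slope $\pm\varepsilon$. Replace each stem and arm by a block of order $j-1$.

The connectors and arm blocks form the *loop* of $B$. Its *junctions* are $(0.4,0)$ and $(0.6,0)$. Its apexes $a_B,b_B$ are $(0.5,\pm\zeta_0)$. Let $\Gamma$ be the block of order $J$ on a unit segment.

Each block lies in the rhombus $|\zeta|\le(\varepsilon/2)\min(\xi,1-\xi)$. This follows by induction. The rhombi of the stems lie in this one. The rhombi of the arms have sides of absolute slope between $\varepsilon/3$ and $2\varepsilon$, so the loop lies in
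$$\tfrac{\varepsilon}{3}\min(\xi-0.4,\ 0.6-\xi)\le|\zeta|\le\zeta_0<0.2\varepsilon,\qquad 0.4\le\xi\le0.6.\tag{7}$$
In particular $\Gamma$ has no crossings. Every block leaves its poles along its axis, so adjacent edges of $\Gamma$ meet at angles of at least $120^\circ$.

*Distances.* A *strand* is a path from pole to pole that takes one side of each loop it meets. All strands of a block of order $j$ have the same length $\kappa_j|B|$, where $1\le\kappa_j\le(1+3\varepsilon^2)\kappa_{j-1}$. Hence $\kappa_j\le21$. The *height* of a point is its distance from the left pole of $\Gamma$ along any strand through it.

If $u,v$ lie on a common strand, the arc between them has length at most $A|uv|$, where $A=105$. To see this, suppose first that $v$ is a pole of a block containing $u$. Take the smallest such block $B$. Either it is a segment or $|uv|\ge0.4|B|$, so the arc is at most $(A/2)|uv|$. In general, take the smallest block containing $u$ and $v$, and cut the arc at the vertices of its pattern. Each part has length at most $A/2$ times its chord. Each chord makes an angle of at most $60^\circ$ with the axis, so the chords have total length at most $2|uv|$.

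For $u$ in the loop of $B$, let $\tau_B(u)$ be the smaller of its height differences from the two junctions.

If $u,v$ lie on no common strand, they are on opposite sides of the loop of the smallest block $B$ containing both. Then $|uv|$ is at least the distance from $u$ to the axis of $B$. By (7), $u$ is within $4|uv|/\varepsilon$ of a junction, so
$$\varepsilon\,\tau_B(u)\le4A|uv|.\tag{8}$$
Reflect $u$ in this axis, and repeat in smaller blocks as long as necessary. We obtain a point $u'$ in the loop of $B$ that has the height of $u$, shares a strand with $v$, and satisfies $|u'v|\le|uv|$. Travelling through a junction now shows that, for all $u,v$,
$$d_\Gamma(u,v)\le9A|uv|/\varepsilon.\tag{9}$$

*Long pairs.* Assign widths $X_B$, starting with $X_\Gamma=1$. Stem blocks inherit the width of their parent, while arm blocks and connectors receive half. Let $x_e\in[2^{-J},1]$ be the width of edge $e$. The widths form a unit flow between the poles of $\Gamma$, so $\mathrm{Vol}(x)=\kappa_J\le21$. The sum of $|B|X_B$ over the blocks of one order changes by a factor in $[1-2\varepsilon^2,1]$ on passing to the next lower order. Hence, for each $j$,
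$$1/21\le\sum_{B\text{ of order }j}|B|X_B\le1.\tag{10}$$

Put $\gamma=1/(100A)$. For each block of positive order, make $(a_B,b_B)$ a pair with $\sqrt{w_B}=\gamma\varepsilon X_B$. Let $\Psi_B$ equal $\gamma\varepsilon\tau_B$ on the side of the loop containing $a_B$, equal $-\gamma\varepsilon\tau_B$ on the other side, and vanish elsewhere. The currents $x_e\Delta\Psi_{B,e}/\ell_e$ form a flow of value $\sqrt{w_B}$ from $a_B$ to $b_B$. We claim that $\Psi=(\Psi_B)_B$ satisfies
$$\|\Psi(u)-\Psi(v)\|_2\le|uv|/5.\tag{11}$$

An edge lies in at most $J$ loops, so $\Psi$ has slope at most $\gamma\varepsilon\sqrt J=\gamma$ along it. For points on a common strand this gives the bound $\gamma A|uv|$.

Otherwise take $B$ and $u'$ as above. The vectors $\Psi(u)$ and $\Psi(u')$ differ only in coordinates of blocks contained in $B$, including $B$ itself. If the loops of $B''\subsetneq B'$ both contain $u$, then $\tau_{B'}(u)\ge2\tau_{B''}(u)$. This is because the height spanned by a stem of $B''$ exceeds $\tau_{B''}(u)$. The same holds for $u'$. Summing two geometric series and using (8),
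$$\|\Psi(u)-\Psi(u')\|_2\le4\gamma\varepsilon\tau_B(u)\le16\gamma A|uv|.$$
Adding $\|\Psi(u')-\Psi(v)\|_2\le\gamma A|uv|$ proves (11).

*Short pairs.* Below, $\Lambda$ denotes a quantity of size $\exp(O(J))$ that may change from line to line and does not depend on the small parameter $h$. The graph $\Gamma$ has at most $\Lambda$ edges, each of length at least $1/\Lambda$. By (9), disjoint edges are at least $1/\Lambda$ apart.

Cut each edge into equal *segments* of length between $h$ and $1.01h$. There are at most $\Lambda/h$ segments. Their endpoints are the cities, and $G$ is the complete Euclidean graph on them.

For a segment $e$, let $f^e$ be the unit electrical flow in $\Gamma$ between its ends, with resistances $\ell/x$, and let $\varphi_e$ be its potential. The voltage across $e$ is at most $\Lambda h$. Current that avoids $e$ passes through the rest of the same edge of $\Gamma$, whose resistance is at least $1/\Lambda$. So $f^e$ differs from the unit flow on $e$ by at most $\Lambda h$ on each segment.

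Make the ends of each segment $e$ a pair, with traffic $w_e$ determined by the linear system
$$\sum_{e'}w_{e'}(f^{e'}_e)^2=x_e^2\bigl(1-\|\Delta\Psi_e\|_2^2/\ell_e^2\bigr)\qquad\text{for all segments }e.\tag{12}$$
Its matrix differs from the identity by at most $\Lambda h$ in the maximum row-sum norm. Its right sides lie in $[x_e^2/2,\,x_e^2]$. So, for $h\le1/\Lambda$, it has a solution with $0<w_e\le1.01x_e^2$.

Put $\Phi=(\Psi,(\sqrt{w_e}\varphi_e)_e)$. Put $Q_e=x_e\Delta\Phi_e/\ell_e$ on segments and $Q_e=0$ on all other edges of $G$. By (12), every segment satisfies
$$\|\Delta\Phi_e\|_2=\ell_e,\qquad\langle Q_e,\Delta\Phi_e\rangle=\ell_e\|Q_e\|_2.$$

Now let $u,v$ be cities that are not the ends of one segment. Join them by a path of $\sigma\ge2$ segments. Up to an error of $\Lambda\sigma h^2$, the difference $\varphi_e(u)-\varphi_e(v)$ is $\pm\ell_e/x_e$ if $e$ is on the path, and zero otherwise. So the short-pair coordinates of $\Phi(u)-\Phi(v)$ have norm at most
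$$1.03h\sqrt\sigma+\Lambda\sigma h^{3/2}.\tag{13}$$

There are two cases.

- If $u,v$ lie on the same or adjacent edges of $\Gamma$, take the direct path. The angle bound gives $|uv|\ge(\sqrt3/2)\sigma h$, so (13) is at most $(0.85+\Lambda\sqrt h)|uv|$.
- Otherwise $|uv|\ge1/\Lambda$ and $\sigma\le\Lambda/h$, so (13) is at most $\Lambda\sqrt h\,|uv|$.

Choose $h=\exp(-CJ)$ with $C$ a sufficiently large constant. Then (13) is below $0.9|uv|$ in both cases. Together with (11), this gives $\|\Phi(u)-\Phi(v)\|_2<|uv|$. By Finding 2, $\mathbf P$ uses only segments of $\Gamma$. Moreover $\log N=O(J)$.

*Costs.* Send every pair along its own straight road. Since $|a_Bb_B|\le0.4\varepsilon|B|$, (10) gives
$$\mathrm{OPT}(G)\le1.01\,\mathrm{Vol}(x)+0.4\gamma\varepsilon^2J\le22.$$

Inside $\Gamma$, a path from $a_B$ to $b_B$ visits a junction of $B$, so it covers length at least $0.2|B|$ in the loop of $B$. Mark this part. Blocks whose loops contain the same segment have distinct widths, all powers of two. By (6) and (10),
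$$\mathrm{OPT}(\mathbf P)\ge0.1\gamma\varepsilon\sum_B|B|X_B\ge\gamma\sqrt J/210,$$
where the sum is over blocks of positive order. As $\log N=O(J)$, the claim follows. ∎

## 6. Discussion

The experiments of [5] indicated that protoplasmic tubes approximate the highways of one country. In the flow model, the tubes approximate the optimal highways of every map, and the worst-case ratio is $\Theta((\log N)^{1-\alpha})$ with constants independent of $\alpha$. The guarantee holds for any terrain encoded in the lengths and for any positive initial state.

The examples also explain how the plasmodium can miss a useful road. Flows at many scales share the same tubes, so each pays only a small part of their cost, and a direct link does not grow. Once each pair must keep to a single path, most of this sharing is lost.

The scope of the results is limited in three ways. They concern equation (1), which is an idealisation of the organism. They compare tubes with an optimal plan, whereas existing highways need not be optimal. Finally, the constant in Finding 4 has not been optimised, and is too large to give a useful numerical bound for nineteen cities.

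Two questions remain open here. Our examples use unequal traffic, and the ratio may be smaller when all pairs exchange equal traffic or when all traffic goes to the capital. For $\alpha\ne1/2$ we have proved sharpness on planar graphs, but not for straight roads in the Euclidean plane.
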